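# Achieving Minimax Regret in Online Load Balancing with Global Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the online load balancing problem of Even-Dar, Kleinberg, Mannor, and Mansour (2009). In each of $T$ timeslots, a controller splits a job among $N$ machines before their costs are revealed. It is judged by a norm of the accumulated loads, relative to the best static split in hindsight. The known adversarial regret bounds grow as $\sqrt T$, and the best one for the makespan is $O(\sqrt{T\log N})$. We determine the optimal dependence on both $N$ and $T$. For the makespan, the minimax regret is $\Theta((T/N)^{1/3})$ whenever $T\ge N$. For the $p$-norm with fixed $1<p<\infty$, it is $\Theta(\log(1+T/N^{1-1/p}))$. The optimal policies are deterministic and do not need to know the horizon. We also show that weighted makespans are the only monotone polyhedral norms with regret $o(\sqrt T)$.

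## 1 Introduction

Distributing work among parallel machines is a basic task in computing and communication systems. The quality of a distribution is usually measured by a norm of the machines' loads. The most common choices are the makespan, which is the largest load, and the $p$-norms, which interpolate between the makespan and the total load [3, 4].

Classical models assume that the cost of a job on each machine is known when the job is placed. In a shared system this cost depends on background traffic, and it may be observed only afterwards. Even-Dar et al. [7] modeled this situation as *online learning with global costs* and showed that sublinear regret is achievable against an adversary. Later work improved the dependence on the number of machines and the running time [11, 12, 16]. The $\sqrt T$ dependence on the horizon did not change, and the optimal rate has remained undetermined.

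### 1.1 Contributions

At timeslot $t$, the controller chooses a split $x_t$ in the probability simplex $\Delta\subset\mathbb R^N$ and then observes a cost vector $\ell_t\in[0,1]^N$. Machine $i$ receives the load $x_{t,i}\ell_{t,i}$. With $\odot$ denoting the coordinatewise product, the regret is

$$
\mathrm{Reg}_T=\Big\|\sum_{t=1}^T x_t\odot \ell_t\Big\|_p-\mathrm{OPT}_T,
\qquad
\mathrm{OPT}_T=\min_{x\in\Delta}\Big\|\sum_{t=1}^T x\odot \ell_t\Big\|_p. \tag{1}
$$

For the makespan ($p=\infty$), we design a policy with regret at most $64\max\{1,\mathrm{OPT}_T\}^{1/3}$ (Theorem 2). Since $\mathrm{OPT}_T\le T/N$, this lowers the exponent of $T$ from $1/2$ to $1/3$, and the guarantee improves as machines are added. For finite $p>1$, we design a closed-form policy whose regret is logarithmic in $\mathrm{OPT}_T$, with constants independent of $N$ (Theorem 3). We prove matching lower bounds, which hold even for randomized policies against an oblivious adversary (Theorem 1).

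Our starting point is the method that Si Salem, Iosifidis, and Neglia [18] developed for long-term fairness. They linearize a global objective through its convex conjugate and learn the dual weights online. The curvature of the conjugate makes this learning cost only logarithmic. We apply the idea twice, to the controller's cost and to the benchmark, and obtain two dual vectors.

Two further ingredients remove the $\sqrt T$ term. First, the allocation is a *reflection* of one dual vector through the other, so the controller gains whenever they disagree. Second, the conjugate of the makespan has no curvature, so we supply it through a penalty on this disagreement. The penalty is most curved where the gain is smallest.

### 1.2 Outline of Paper

Section 2 reviews earlier work, and Section 3 sets up the model. Section 4 states the lower bounds and presents the policies. Section 5 treats other norms, and Section 6 lists open questions. The proofs are in the appendices.

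## 2 Literature Review

### 2.1 Load Balancing with Known Costs

When costs are revealed before each assignment, the standard metric is the competitive ratio against the best offline assignment. On unrelated machines, the optimal ratio is $\Theta(\log N)$ for the makespan [3], and ratio $O(p)$ is achievable for the $p$-norm [4]. Molinaro [13] combines such guarantees with better ones under random arrival order. These works differ from ours in both the controller's information and the benchmark.

### 2.2 Load Balancing with Unknown Costs

Even-Dar et al. [7] introduced the regret (1) and bounded it using Blackwell's approachability theory [5]. They also gave a dedicated makespan policy with regret $O(\sqrt T\log N)$. Rakhlin et al. [16] improved this to $O(\sqrt{T\log N})$ nonconstructively, and Liu et al. [12] attained that bound in polynomial time. Kwon [11] treated general norms and obtained explicit bounds for all $p>1$.

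For i.i.d. costs, Even-Dar et al. [8] achieved polylogarithmic regret. They also showed that the least-loaded-machine rule has regret of order $\sqrt T$. For $p>1$, we know of no earlier lower bound that applies to every policy and grows with $T$.

Kesselheim and Singla [10] allow each action to load many machines, and Chen et al. [6] study a scheduling variant. In these models, adversarial guarantees lose a multiplicative factor against the benchmark. Table 1 compares the results for the regret (1).

**Table 1.** Regret bounds, for $T\ge N$ and fixed $p$.

| Paper | Norm | Costs | Upper bound | Matching lower bound |
|---|---|---|---|---|
| [7] | makespan | adversarial | $O(\sqrt T\log N)$ | no |
| [12, 16] | makespan | adversarial | $O(\sqrt{T\log N})$ | no |
| [11] | $1<p\le\infty$ | adversarial | $O(\sqrt T\max\{N^{1/p-1/2},\sqrt{\log N}\})$ | no |
| [8] | $1<p\le\infty$ | i.i.d. | polylogarithmic in $T$ | – |
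| This work | makespan | adversarial | $O((T/N)^{1/3})$ | yes |
| This work | $1<p<\infty$ | adversarial | $O(\log(1+T/N^{1-1/p}))$ | yes |

### 2.3 Online Learning

Learning dual vectors online underlies the reduction from approachability to regret minimization [1, 17]. It is also the basis of the treatment of concave global objectives by Agrawal and Devanur [2] and by Si Salem et al. [18]. The policy of [18] has logarithmic dual regret, but it pays $\sqrt T$ for its primal learner and needs a restricted adversary.

That curvature gives logarithmic regret is classical [9]. The closest result to our Theorem 3 is due to Shimkin [17], who approaches compact convex targets with smooth boundary at rate $O(\log T/T)$. His assumption excludes cones, and the target set for load balancing is a cone [7, 11]. Perchet and Mannor [15] give conditions of a different kind for fast approachability.

We also use follow-the-regularized-leader, the doubling trick, and the function $u-\log(1+u)$ from the theory of self-concordance [14], all of which are standard.

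## 3 Online Load Balancing: Definitions and Background

### 3.1 Static Load Balancing

Throughout, $N\ge2$ and $p\in(1,\infty]$. We set $\beta=1-1/p\in(0,1]$ and write $q=1/\beta$ for the conjugate exponent. Logarithms are natural. For $L\in\mathbb R^N_{\ge0}$, the static optimum is

$$H(L)=\min_{x\in\Delta}\|x\odot L\|_p .$$

If $L$ has positive entries, then

$$
H(L)=\Big(\sum_i L_i^{-q}\Big)^{-\beta},\qquad\text{attained at}\quad a_i(L)=\big(H(L)/L_i\big)^q. \tag{2}
$$

On nonnegative vectors, the cost and the benchmark have the dual representations

$$
\|U\|_p=\max_{\theta\in\Delta}\sum_i\theta_i^{\beta}U_i,
\qquad
H(L)=\min_{a\in\Delta}\sum_i a_i^{1+\beta}L_i. \tag{3}
$$

Lemma 1 in Appendix A verifies (2) and (3).

### 3.2 Online Policies and Performance Metric

A policy chooses $x_t$ as a possibly randomized function of $\ell_1,\dots,\ell_{t-1}$. We write

$$U_t=\sum_{s\le t}x_s\odot\ell_s,\qquad L_t=\sum_{s\le t}\ell_s,$$

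so that $\mathrm{OPT}_T=H(L_T)$ and $\mathrm{Reg}_T=\|U_T\|_p-H(L_T)$. The *minimax regret* is

$$
V_p(N,T)=\inf_{\text{policies}}\ \sup_{\ell_1,\dots,\ell_T\in[0,1]^N}\mathbb E[\mathrm{Reg}_T].
$$

For fixed $p$, its order will depend on $N$ and $T$ only through

$$B=T/N^{\beta},$$

which is the largest possible value of $\mathrm{OPT}_T$.

## 4 Reflected Dual (RD) Policies

We begin with the limits that apply to all policies. We then give one policy for the makespan and one for finite $p$.

### 4.1 Adversarial Model and Lower Bounds

The only restriction on the adversary is $\ell_t\in[0,1]^N$. Our lower bounds use cost sequences fixed in advance. Our upper bounds hold for every sequence, and therefore also against an adversary that sees $x_t$ before choosing $\ell_t$.

**Theorem 1.** *Let $N\ge2$ and $T\ge1$.*

*(a) For every $p\in(1,\infty]$, we have $V_p(N,T)\ge c_p\log(1+B)$, where $c_p>0$ depends only on $p$.*

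*(b) If $T\ge N$, then $V_\infty(N,T)\ge 2^{-17}(T/N)^{1/3}$.*

Appendix B contains the proof. Both parts merge $N-1$ machines into a single fast one. For (a), the costs follow a slowly moving martingale, whose final value certifies the regret through (3). For (b), the adversary forces a choice. The policy either lets the two loads differ by $D$, or pays order $B/D^2$ to keep them closer.

### 4.2 RD Policy for the Makespan

Both policies maintain estimates $\theta$ and $a$ of the two optimizers in (3). They play the *reflection* $x=\mathrm{Ref}(\theta,a)$, defined by

$$
x_i=\frac{v_i}{\sum_j v_j},\qquad v_i=\max\{0,\ (1+\beta)a_i-\beta\theta_i\}. \tag{4}
$$

They learn $a$ from slightly inflated cumulative costs. For a parameter $\varepsilon\in[0,1/2]$, these are

$$
M_{0,i}=3q,\qquad M_{t,i}=M_{t-1,i}\Big(1-\frac{q(1+\varepsilon)\ell_{t,i}}{M_{t-1,i}}\Big)^{-\beta}. \tag{5}
$$

For the makespan we have $\beta=q=1$. We couple the two dual vectors through the penalty

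$$
\rho_D(d)=4\big(D|d|-\log(1+D|d|)\big). \tag{6}
$$

> **Algorithm 1** (RD policy, $p=\infty$)
>
> For epochs $k=1,2,\dots$:
>
> 1. Set $D=2^k$, $\varepsilon=2/D^2$, $U=L=0$, and $M=(3,\dots,3)$.
> 2. While $H(L)<8^k$, process the next timeslot $t$:
>    - Choose $(\theta,a)\in\Delta\times\Delta$ maximizing $\sum_i\big[\theta_iU_i-a_i^2M_i-\rho_D(\theta_i-a_i)\big]$.
>    - Play $x_t=\mathrm{Ref}(\theta,a)$ and observe $\ell_t$.
>    - Add $x_t\odot\ell_t$ to $U$, add $\ell_t$ to $L$, and update $M$ by (5).

Each timeslot requires solving one concave program in $2N$ variables. The horizon is never used.

**Theorem 2.** *For the makespan, every $T$, and every cost sequence, Algorithm 1 satisfies*

$$\mathrm{Reg}_T\le 64\max\{1,\mathrm{OPT}_T\}^{1/3}.$$

Appendix C contains the proof. It rests on the identity

$$\theta_i(2a_i-\theta_i)=a_i^2-(\theta_i-a_i)^2,$$

which shows that the reflection beats the linearized benchmark by the squared disagreement. Since $1/\rho_D''(d)$ has order $d^2+D^{-2}$, this gain pays for the movement of $\theta-a$, up to a total of order $\mathrm{OPT}_T/D^2$. The penalty itself costs at most $8D$, whatever the number of machines. Balancing the two terms gives the cube root.

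### 4.3 RD Policy for Finite $p$

For finite $p$, the first representation in (3) is already curved in $\theta$, and no penalty is needed. The policy keeps an upper bound $A_t$ on its own cost.

> **Algorithm 2** (RD policy, $1<p<\infty$)
>
> Set $A_0=2p$, and define $M_t$ by (5) with $\varepsilon=0$. For $t=1,2,\dots$:
>
> 1. Set $a_t=a(M_{t-1})$ and $\theta_{t,i}=\Big(\dfrac{U_{t-1,i}+2a_{t,i}}{A_{t-1}+2}\Big)^p$.
> 2. Play $x_t=\mathrm{Ref}(\theta_t,a_t)$ and observe $\ell_t$.
> 3. Set $g_t=\sum_i a_{t,i}^{1+\beta}\ell_{t,i}$ and $A_t=A_{t-1}+(1+2/A_{t-1})^{p-1}g_t$.

A timeslot takes $O(N)$ arithmetic operations and evaluations of powers.

**Theorem 3.** *For $1<p<\infty$, every $T$, and every cost sequence, Algorithm 2 satisfies*

$$\mathrm{Reg}_T\le 11(p+q)\big(1+\log(1+\mathrm{OPT}_T)\big).$$

Appendix D contains the proof. Together, the three theorems determine the minimax regret.

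**Corollary 1.** *For all $N\ge2$ and $T\ge1$,*

$$
V_\infty(N,T)=\Theta\Big(\min\big\{T/N,\ (T/N)^{1/3}\big\}\Big)
$$

*with absolute constants. For $1<p<\infty$,*

$$
V_p(N,T)=\Theta\Big(\log\big(1+T/N^{1-1/p}\big)\Big)
$$

*with constants depending only on $p$.*

*Proof.* For $B\ge1$, combine Theorems 1–3 with $\mathrm{OPT}_T\le B$. For $B<1$, the uniform split has cost at most $B$. This matches Theorem 1(a), because $B\log 2\le\log(1+B)\le B$. ∎

## 5 Extensions

We now replace the $p$-norm in (1) by other norms.

### 5.1 Weighted Makespan

Consider $\|u\|=\max_i w_i|u_i|$, with positive weights scaled so that $\max_iw_i=1$. Running Algorithm 1 on the costs $w\odot\ell_t$ gives the guarantee of Theorem 2 for this norm.

Conversely, let $w_{\min}=\min_iw_i$. The costs $\ell_{t,i}=(w_{\min}/w_i)\ell'_{t,i}$ reproduce any unweighted instance $(\ell'_t)$, scaled by $w_{\min}$. For fixed weights, the minimax regret is therefore $\Theta(T^{1/3})$.

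### 5.2 Polyhedral Norms

A norm is *monotone* if $|u_i|\le|u'_i|$ for all $i$ implies $\|u\|\le\|u'\|$. It is *polyhedral* if its unit ball is a polytope. For every fixed monotone norm, some policy has regret $O(\sqrt T)$ [11, Section 4], building on [7]. Among polyhedral norms, this can be improved only in the case just treated.

**Theorem 4.** *Fix $N\ge2$ and a monotone polyhedral norm on $\mathbb R^N$. As $T\to\infty$, the minimax regret is $\Theta(T^{1/3})$ if the norm is a weighted makespan, and $\Theta(\sqrt T)$ otherwise.*

Appendix E contains the proof. For example, the sum of the two largest loads has minimax regret $\Theta(\sqrt T)$.

## 6 Conclusion and Future Work

We determined the minimax regret of online load balancing with global costs, in both the horizon and the number of machines. It is a cube root for the makespan and a logarithm for each fixed $p$-norm with $1<p<\infty$.

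Our upper and lower bounds do not match in their dependence on $p$, so the transition between the two rates as $p$ grows with $T$ remains open. Other questions are to classify the rates of all monotone norms, and to treat jobs that must be assigned whole to one machine.

## A Technical Lemmas

### A.1 Dual Representations

**Lemma 1.** *Equations (2) and (3) hold. The function $H$ is nondecreasing and superadditive, and $H(L+\ell)\le H(L)+1$ for $\ell\in[0,1]^N$. Moreover, $\mathrm{OPT}_T\le B$.*

*Proof.* The first identity in (3) is the duality of the $p$- and $q$-norms, because $(\theta_i^\beta)_i$ ranges over the nonnegative vectors of unit $q$-norm.

Let $L$ have positive entries. Put $h=(\sum_iL_i^{-q})^{-\beta}$ and $b_i=(h/L_i)^q$, so that $b\in\Delta$ and $L_i=hb_i^{-\beta}$. For $x\in\Delta$, Hölder's inequality gives $1=\sum_ix_i\le\|x\odot L\|_p/h$. Equality holds at $x=b$, since $b_iL_i=hb_i^{1/p}$. This proves (2).

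For $a\in\Delta$ with support $S$, Jensen's inequality for $z\mapsto z^{-\beta}$ gives

$$
\sum_ia_i^{1+\beta}L_i=h\sum_{i\in S}a_i(b_i/a_i)^{-\beta}\ge h\Big(\sum_{i\in S}b_i\Big)^{-\beta}\ge h,
$$

with equality at $a=b$. This proves the second identity in (3) for positive $L$. If some $L_j=0$, both sides are zero.

Thus $H$ is a minimum of linear functions whose coefficients are nonnegative and sum to at most one. This gives its three stated properties. Finally, $\mathrm{OPT}_T\le H(T,\dots,T)=B$. ∎

### A.2 Reflection

**Lemma 2.** *Let $a\in\Delta$, and let $\theta\ge0$ satisfy $\sum_i\theta_i\le1$. Then $x=\mathrm{Ref}(\theta,a)$ is well defined, and*

$$x_i\le2a_i,\qquad\theta_i^\beta x_i\le a_i^{1+\beta}.$$

*If $\beta=1$ and $x_i>0$, then also $\theta_ix_i\le a_i^2-(\theta_i-a_i)^2$.*

*Proof.* We have $\sum_iv_i\ge(1+\beta)-\beta=1$, so $x_i\le v_i\le2a_i$. If $v_i=0$, nothing remains to prove. Otherwise, the weighted AM–GM inequality gives

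$$
(\theta_i^\beta v_i)^{1/(1+\beta)}\le\frac{\beta\theta_i+v_i}{1+\beta}=a_i.
$$

For $\beta=1$ and $v_i>0$, we have $\theta_iv_i=a_i^2-(\theta_i-a_i)^2$. ∎

### A.3 Inflated Costs

**Lemma 3.** *Define $M_t$ by (5), with $\varepsilon\in[0,1/2]$. Let $h=H(L_T)$, and let $a^\star$ attain the minimum in (3) for $L_T$. Then*

$$
\sum_i(a_i^\star)^{1+\beta}M_{T,i}\le(1+\varepsilon)h+3q+3q\log(1+h/q).
$$

*Proof.* Fix a machine and omit its index. Put $z=q(1+\varepsilon)\ell_t/M_{t-1}$ and $m=M_t-M_{t-1}$. By induction $M_{t-1}\ge3q$, so $0\le z\le1/2$.

All coefficients of the power series of $(1-z)^{-\beta}-1$ lie in $[0,\beta]$. Hence

$$
m\le M_{t-1}\frac{\beta z}{1-z}=\frac{(1+\varepsilon)\ell_t}{1-z}\le3\ell_t.
$$

It follows that $M_T\le3q+3L_T$, and that

$$
m-(1+\varepsilon)\ell_t\le mz\le3z\le-3\log(1-z)=3q\log(M_t/M_{t-1}).
$$

Summing over $t$ and restoring the index,

$$
M_{T,i}\le(1+\varepsilon)L_{T,i}+3q+3q\log(1+L_{T,i}/q).
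$$

The weights $w_i=(a_i^\star)^{1+\beta}$ satisfy $\sum_iw_i\le1$ and $\sum_iw_iL_{T,i}=h$. Jensen's inequality, with the remaining weight placed at zero, gives $\sum_iw_i\log(1+L_{T,i}/q)\le\log(1+h/q)$. The claim follows. ∎

### A.4 Curvature of the Penalty

The function $\rho=\rho_D$ is convex and twice continuously differentiable. It satisfies

$$0\le\rho(d)\le4D|d|,\qquad\rho''(d)=\frac{4}{(D^{-1}+|d|)^2}.$$

Let $r(d,e)=\rho(d+e)-\rho(d)-\rho'(d)e\ge0$ denote its Taylor remainder.

**Lemma 4.** *If $D\ge1$, $|d|\le1$, and $y\in[0,1]$, then for every real $e$,*

$$ye-r(d,e)\le \tfrac12y^2(d^2+D^{-2}).$$

*Proof.* The claim is clear for $e\le0$. For $e>0$, put $\sigma=D^{-1}+|d|\le2$, $u=e/\sigma$, and $\tau=y\sigma/4\le1/2$. Then

$$
r(d,e)=\int_0^e(e-z)\rho''(d+z)\,dz\ge\int_0^e\frac{4(e-z)}{(\sigma+z)^2}\,dz=4\big(u-\log(1+u)\big).
$$

Therefore $ye-r(d,e)\le4(\tau u-u+\log(1+u))$. The right side is largest at $1+u=1/(1-\tau)$, where it equals $4(-\tau-\log(1-\tau))$. Since $\tau\le1/2$, this is at most $4\tau^2=y^2\sigma^2/4$. Finally, $\sigma^2\le2(d^2+D^{-2})$. ∎

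## B Proof of Theorem 1

### B.1 Two Reductions

**Deterministic policies suffice.** Given a randomized policy, let $\bar x_t$ be its expected split on the history $\ell_1,\dots,\ell_{t-1}$. This defines a deterministic policy. On each fixed sequence its load vector is $\mathbb E[U_T]$, and $\|\mathbb E[U_T]\|_p\le\mathbb E\|U_T\|_p$.

**Two machines suffice.** Let $s=(N-1)^{-\beta}$, so that $s\le1$ and $sT\ge B$. Consider a two-machine problem with costs $(\tilde\ell_{t,1},\tilde\ell_{t,2})\in[0,1]\times[0,s]$.

An $N$-machine policy induces a policy for this problem. We feed it the cost $\tilde\ell_{t,1}$ on machine 1 and the cost $\tilde\ell_{t,2}/s$ on every other machine, and we play $(x_{t,1},1-x_{t,1})$. By (2), the two benchmarks are equal. The two-machine loads are $U_{T,1}$ and $s\sum_{i\ge2}U_{T,i}$, and Hölder's inequality gives

$$s\sum_{i\ge2}U_{T,i}\le\|(U_{T,2},\dots,U_{T,N})\|_p.$$

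So the two-machine regret is at most the original regret.

For the rest of this appendix, fix a deterministic two-machine policy with costs in $[0,1]\times[0,s]$. It suffices to exhibit one bad sequence. An adaptive construction is allowed, because against a deterministic policy it produces a fixed sequence.

### B.2 Proof of Part (a)

For $\mu\in[-1/2,1/2]$ and $i\in\{1,2\}$, define

$$
\phi_1(\mu)=1+\mu,\qquad \phi_2(\mu)=1-\mu,\qquad
\alpha_i=\frac{\phi_i^q}{\phi_1^q+\phi_2^q},\qquad G_i=\alpha_i\phi_i.
$$

These functions are smooth, and $\alpha_1'>0$. Choose $c,C>0$, depending only on $p$, such that $\alpha_1'\ge c$ and $|G_i''|\le C$ on this interval. Set

$$
\pi=\frac s2,\qquad\kappa=\min\Big\{\frac18,\frac{c}{16C}\Big\},\qquad\eta_t=\frac{\kappa}{1+\pi t}.
$$

**The costs.** Let $I_1,I_2,\dots$ be independent Bernoulli variables with mean $\pi$, generating the filtration $(\mathcal F_t)$. Define the martingale

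$$
\mu_0=0,\qquad\mu_t=\mu_{t-1}-\eta_tE_t(I_t-\pi),\qquad E_t=\mathbf 1\{|\mu_{t-1}|\le1/4\}.
$$

It satisfies $|\mu_t|\le1/4+\kappa\le1/2$. For $t\le t'$,

$$
\mathbb E\big[(\mu_{t'}-\mu_t)^2\mid\mathcal F_t\big]\le\sum_{j>t}\pi\eta_j^2\le\frac{\kappa^2}{1+\pi t}=\kappa\eta_t. \tag{7}
$$

In particular $\mathbb E[\mu_{t-1}^2]\le\kappa^2$, so Chebyshev's inequality gives $\mathbb E[E_t]\ge1-16\kappa^2\ge3/4$. We use the admissible costs

$$
\ell_{t,1}=\frac{I_t}{2\phi_1(\mu_t)}\le I_t,\qquad
\ell_{t,2}=\frac{\pi}{2\phi_2(\mu_t)}\le\pi.
$$

**The certificate.** Let $\nu=\|\phi(\mu_T)\|_q\in(0,2]$, so that $\alpha_i(\mu_T)^\beta=\phi_i(\mu_T)/\nu$. Taking $\theta=a=\alpha(\mu_T)$ in (3) gives $\nu\,\mathrm{Reg}_T\ge X-Y$, where

$$
X=\sum_i\phi_i(\mu_T)U_{T,i},\qquad Y=\sum_iG_i(\mu_T)L_{T,i}.
$$

Each $\phi_i(\mu_t)$ is a martingale, and $x_t$ is $\mathcal F_{t-1}$-measurable. Hence

$$
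\mathbb E[X]=\sum_{t,i}\mathbb E\big[\phi_i(\mu_t)x_{t,i}\ell_{t,i}\big]
=\frac12\sum_t\mathbb E[x_{t,1}I_t+x_{t,2}\pi]=\frac{\pi T}2. \tag{8}
$$

Taylor's theorem and (7) give $\mathbb E[G_i(\mu_T)\mid\mathcal F_t]\le G_i(\mu_t)+C\kappa\eta_t/2$. Since $\alpha_1+\alpha_2=1$ and $\mathbb E[\ell_{t,1}+\ell_{t,2}]\le2\pi$,

$$
\mathbb E\Big[\sum_iG_i(\mu_T)\ell_{t,i}\Big]\le\frac\pi2+\frac12\mathbb E\big[\alpha_1(\mu_t)(I_t-\pi)\big]+C\kappa\pi\eta_t. \tag{9}
$$

Given $\mathcal F_{t-1}$, the variable $\alpha_1(\mu_t)(I_t-\pi)$ has mean

$$
\pi(1-\pi)\Big[\alpha_1\big(\mu_{t-1}-\eta_tE_t(1-\pi)\big)-\alpha_1\big(\mu_{t-1}+\eta_tE_t\pi\big)\Big]\le-\frac{c\pi\eta_tE_t}{2}.
$$

So the right side of (9) is at most $\pi/2-(3c/16-C\kappa)\pi\eta_t\le\pi/2-c\pi\eta_t/8$. Summing over $t$ and using (8),

$$
\mathbb E[\nu\,\mathrm{Reg}_T]\ge\frac{c\kappa}8\sum_{t=1}^T\frac{\pi}{1+\pi t}
\ge\frac{c\kappa}{12}\log(1+\pi T)\ge\frac{c\kappa}{24}\log(1+B).
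$$

The second inequality uses $1+\pi t\le\frac32(1+\pi(t-1))$, and the third uses $\pi T\ge B/2$. Since $0<\nu\le2$, some realization has $\mathrm{Reg}_T\ge(c\kappa/48)\log(1+B)$. ∎

### B.3 Proof of Part (b)

Here $B=T/N\ge1$. Put $D=B^{1/3}$ and $\kappa=2^{-9}D^{-2}$. We omit time indices and write

$$Z=U_1-U_2,\qquad\Lambda=L_1+L_2,\qquad g=\kappa Z.$$

As long as $|Z|<D$ and $\Lambda<B$, the adversary responds to the split $x$ with

$$
\ell=\begin{cases}(1,0)&\text{if }x_1\ge\frac12-g,\\ (0,s)&\text{otherwise.}\end{cases}
$$

Afterwards it plays zero costs. Each active timeslot adds at least $s$ to $\Lambda$, and $sT\ge B$. So at time $T$ we have $|Z|\ge D$ or $\Lambda\ge B$. We also have $|Z|\le D+1\le2D$ and $0<\Lambda\le B+1\le2D^3$.

Consider the potential

$$\Psi=\frac{U_1+U_2}2+\frac{\kappa Z^2}2-\frac\Lambda4,$$

which starts at zero. In an active timeslot, $|g|\le\kappa D\le1/4$. If $\ell=(1,0)$, then $x_1\ge\frac12-g\ge\frac14$, and $\Psi$ changes by

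$$
\Big(\frac12+g\Big)x_1+\frac{\kappa x_1^2}2-\frac14\ge\frac\kappa{32}-g^2.
$$

If $\ell=(0,s)$, then $x_2>\frac12+g$, and $\Psi$ changes by

$$
\Big(\frac12-g\Big)sx_2+\frac{\kappa s^2x_2^2}2-\frac s4\ge-sg^2.
$$

At time $T$, therefore,

$$\Psi\ge\frac{\kappa L_1}{32}-\kappa^2D^2\Lambda\ge\frac{\kappa L_1}{32}-2^{-17}D.$$

The makespan equals $(U_1+U_2+|Z|)/2$. The benchmark equals $L_1L_2/\Lambda=\Lambda/4-(L_1-L_2)^2/(4\Lambda)$. Using $\kappa|Z|\le1/2$,

$$
\begin{aligned}
\mathrm{Reg}_T&=\Psi+\frac{|Z|}2-\frac{\kappa Z^2}2+\frac{(L_1-L_2)^2}{4\Lambda}\\
&\ge\frac{|Z|}4+\frac{\kappa L_1}{32}+\frac{(L_1-L_2)^2}{4\Lambda}-2^{-17}D.
\end{aligned}
$$

One of the three nonnegative terms in the last line is at least $2^{-16}D$:

- If $|Z|\ge D$, the first is at least $D/4$.
- If $\Lambda\ge B$ and $L_1\ge\Lambda/4$, the second is at least $\kappa D^3/128=2^{-16}D$.
- If $\Lambda\ge B$ and $L_1<\Lambda/4$, the third is at least $\Lambda/16\ge D/16$.

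Hence $\mathrm{Reg}_T\ge2^{-17}D$. ∎

## C Proof of Theorem 2

**One timeslot.** Fix an epoch and number its timeslots $1,\dots,n$. Let $U_t,L_t,M_t$ denote the quantities local to this epoch. Note that $D\ge2$, so $\varepsilon=2/D^2\le1/2$. Define

$$
J_t(\theta,a)=\sum_i\big[\theta_iU_{t,i}-a_i^2M_{t,i}-\rho_D(\theta_i-a_i)\big],
\qquad\Phi_t=\max_{\Delta\times\Delta}J_t.
$$

We show that $\Phi_t\le\Phi_{t-1}$.

Let $(\theta,a)$ be the maximizer of $J_{t-1}$ used at timeslot $t$. Write

$$d=\theta-a,\qquad\ell=\ell_t,\qquad y=x_t\odot\ell,\qquad M=M_{t-1},\qquad m=M_t-M_{t-1}.$$

For $\beta=1$, equation (5) gives

$$
\frac{m_iM_i}{M_i+m_i}=(1+\varepsilon)\ell_i,\qquad\text{and hence}\quad m_i\ge\ell_i. \tag{10}
$$

Write an arbitrary pair $(\theta',a')\in\Delta\times\Delta$ as $a'=a+b$ and $\theta'=\theta+b+e$, so that $\theta'-a'=d+e$. The derivative of $J_{t-1}$ at its maximizer, in the direction of $(\theta',a')$, is nonpositive. Therefore

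$$
J_{t-1}(\theta',a')\le\Phi_{t-1}-\sum_i\big[M_ib_i^2+r(d_i,e_i)\big].
$$

Adding $\sum_i[\theta'_iy_i-m_i(a'_i)^2]$ to both sides gives

$$J_t(\theta',a')\le\Phi_{t-1}+\sum_i(P_i+Q_i),$$

where

$$
\begin{aligned}
P_i&=\theta_iy_i+y_ie_i-r(d_i,e_i),\\
Q_i&=-m_ia_i^2+(y_i-2m_ia_i)b_i-(M_i+m_i)b_i^2.
\end{aligned}
$$

We claim that $P_i\le(1+\varepsilon)a_i^2\ell_i$. If $x_{t,i}=0$, then $P_i\le0$. Otherwise, Lemma 2 gives $\theta_iy_i\le(a_i^2-d_i^2)\ell_i$ and $y_i^2\le\ell_i\min\{1,4a_i^2\}$. By Lemma 4,

$$
P_i\le\ell_i\Big(a_i^2-d_i^2+\frac{d_i^2}2+\frac{2a_i^2}{D^2}\Big)\le(1+\varepsilon)a_i^2\ell_i.
$$

Next, $0\le y_i\le2a_i\ell_i\le2m_ia_i$, so $|y_i-2m_ia_i|\le2m_ia_i$. Maximizing over $b_i\in\mathbb R$ and using (10),

$$
Q_i\le-m_ia_i^2+\frac{m_i^2a_i^2}{M_i+m_i}=-(1+\varepsilon)a_i^2\ell_i.
$$

Thus $P_i+Q_i\le0$ for every $i$, which proves $\Phi_t\le\Phi_{t-1}$.

**One epoch.** Since $U_0=0$, we have $\Phi_n\le\Phi_0\le0$. Let $h=H(L_n)$, and let $\theta^\star$ and $a^\star$ attain (3) for $U_n$ and $L_n$. Their total penalty is at most $4D\|\theta^\star-a^\star\|_1\le8D$. So $J_n(\theta^\star,a^\star)\le0$ and Lemma 3 give

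$$
\|U_n\|_\infty-h\le\frac{2h}{D^2}+8D+3+3\log(1+h). \tag{11}
$$

In epoch $k$ we have $D=2^k$, and $h\le8^k+1$ by Lemma 1. Since $8^k+2\le10^k$, the right side of (11) is at most

$$10\cdot2^k+3.5+3k\log10\le16\cdot2^k.$$

This also holds for an unfinished epoch.

**All epochs.** Suppose that timeslot $T$ belongs to epoch $K$. The norm is subadditive and $H$ is superadditive, so the total regret is at most the sum of the regrets of the epochs. Hence

$$\mathrm{Reg}_T\le\sum_{k=1}^K16\cdot2^k\le32\cdot2^K.$$

If $K\ge2$, then epoch $K-1$ was completed, so $\mathrm{OPT}_T\ge8^{K-1}$. In every case $2^K\le2\max\{1,\mathrm{OPT}_T\}^{1/3}$, and the theorem follows. ∎

## D Proof of Theorem 3

Let $h=\mathrm{OPT}_T$ and $S_t=\sum_{j\le t}g_j$.

**The cost is at most $A_t$.** We show by induction that $\|U_t\|_p\le A_t$. This is clear for $t=0$. Assume it for $t-1$, and write $A=A_{t-1}$ and $y=x_t\odot\ell_t$.

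Since $\|U_{t-1}+2a_t\|_p\le A+2$, we have $\sum_i\theta_{t,i}\le1$, and Lemma 2 applies. It gives $y_i\le2a_{t,i}$ and $\sum_i\theta_{t,i}^\beta y_i\le g_t$. Because $p\beta=p-1$,

$$U_{t,i}^{p-1}\le(U_{t-1,i}+2a_{t,i})^{p-1}=(A+2)^{p-1}\theta_{t,i}^\beta.$$

Using the convexity of $z\mapsto z^p$ in the first and last steps,

$$
\begin{aligned}
\|U_t\|_p^p&\le\|U_{t-1}\|_p^p+p\sum_iU_{t,i}^{p-1}y_i\\
&\le A^p+p(A+2)^{p-1}g_t=A^p+pA^{p-1}(A_t-A)\le A_t^p.
\end{aligned}
$$

**Bounding $A_T$ by $S_T$.** The recursion gives $A_t\ge2p+S_t$. For $A\ge2p$, we have

$$(1+2/A)^{p-1}\le e^{2p/A}\le1+4p/A.$$

The ratios $u_t=g_t/(2p+S_{t-1})$ lie in $[0,1/2]$, so $u_t\le\frac54\log(1+u_t)$. These logarithms telescope, and therefore

$$
A_T\le2p+S_T+4p\sum_tu_t\le2p+S_T+5p\log\Big(1+\frac{S_T}{2p}\Big). \tag{12}
$$

**Bounding $S_T$ by the benchmark.** Equation (5) with $\varepsilon=0$ gives

$$M_{t-1,i}^{-q}-M_{t,i}^{-q}=q\,\ell_{t,i}M_{t-1,i}^{-q-1}.$$

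By (2) and the convexity of $z\mapsto z^{-\beta}$,

$$
\begin{aligned}
H(M_t)-H(M_{t-1})&\ge\beta H(M_{t-1})^{q+1}\sum_i\big(M_{t-1,i}^{-q}-M_{t,i}^{-q}\big)\\
&=\sum_i\Big(\frac{H(M_{t-1})}{M_{t-1,i}}\Big)^{q+1}\ell_{t,i}=g_t.
\end{aligned}
$$

Summing over $t$, and applying (3) and Lemma 3,

$$
S_T\le H(M_T)\le h+3q+3q\log(1+h/q)\le4h+3q. \tag{13}
$$

In particular, $1+S_T/(2p)\le1+2h+3q/(2p)\le(1+h)^2e^{3q/(2p)}$. Substituting this and (13) into (12),

$$
\mathrm{Reg}_T\le A_T-h\le2p+10.5\,q+(10p+3q)\log(1+h),
$$

which implies the stated bound. ∎

## E Proof of Theorem 4

Section 5.1 covers weighted makespans, and Section 5.2 recalls the $O(\sqrt T)$ upper bound. It remains to prove an $\Omega(\sqrt T)$ lower bound for the other norms. As in Appendix B.1, we may assume that the policy is deterministic.

Let $H(L)=\min_{x\in\Delta}\|x\odot L\|$, and let $P$ be the polytope $\{u\ge0:\|u\|\le1\}$. For $L$ with positive entries,

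$$
H(L)=\min_{u\in P\setminus\{0\}}h_u(L),\qquad h_u(L)=\Big(\sum_iu_i/L_i\Big)^{-1}. \tag{14}
$$

Indeed, the split $x_i=h_u(L)u_i/L_i$ costs at most $h_u(L)$. Conversely, an optimal split $x$ gives the point $u=(x\odot L)/H(L)\in P$, for which $h_u(L)=H(L)$.

Suppose that, for every $v$ with positive entries, the function $u\mapsto v\cdot u$ has a unique maximizer on $P$. This maximizer is a vertex and is locally constant in $v$. By connectedness, it is the same vertex $\bar u$ for all such $v$. Letting $v$ tend to each coordinate vector shows that $\bar u$ dominates every point of $P$. Monotonicity then gives $P=\prod_i[0,\bar u_i]$, so the norm is a weighted makespan.

For any other norm, there is therefore a positive $v$ with two distinct maximizers $u$ and $u'$. Scale $v$ so that $\mu_i=1/v_i\le1/2$ for all $i$. By (14), $h_u(\mu)=h_{u'}(\mu)=H(\mu)$. Choose $j$ with $u_j\ne u'_j$. For independent uniform signs $\xi_t$, set

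$$\ell_{t,j}=\mu_j(1+\xi_t/2),\qquad\ell_{t,i}=\mu_i\quad(i\ne j).$$

Since $x_t$ is independent of $\ell_t$,

$$\mathbb E\|U_T\|\ge\Big\|\sum_t\mathbb E[x_t]\odot\mu\Big\|\ge TH(\mu).$$

For $|z|\le1/2$, let $\mu(z)$ be $\mu$ with its $j$-th entry multiplied by $1+z$. The functions $h_u(\mu(z))$ and $h_{u'}(\mu(z))$ are concave in $z$. Their slopes at zero are

$$k=H(\mu)^2u_j/\mu_j\qquad\text{and}\qquad k'=H(\mu)^2u'_j/\mu_j\ne k.$$

By (14), $H(\mu(z))\le H(\mu)+\min\{kz,k'z\}$. We have $L_T=T\mu(\zeta)$ with $\zeta=\sum_t\xi_t/(2T)$. The variable $\zeta$ is symmetric, and Khintchine's inequality gives $\mathbb E|\sum_t\xi_t|\ge\sqrt{T/2}$. Hence

$$
\mathbb E[H(L_T)]\le TH(\mu)-\frac{|k-k'|}{2}\,T\,\mathbb E|\zeta|\le TH(\mu)-\frac{|k-k'|}{4}\sqrt{T/2}.
$$

The expected regret is thus $\Omega(\sqrt T)$, and some fixed sequence has at least this regret. ∎
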